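\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\renewcommand{\P}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\vS}{\vec S}
\newcommand{\Fbar}{\overline{\F^*}}
\newcommand{\td}{tree-decom\-po\-si\-tion}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the duality theorem\\ for profiles, blocks and tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the duality theorem of Diestel, Eberenz and Erde for regular profiles in submodular separation systems, and hence of their duality theorems for $k$-blocks, $k$-profiles and special tangles in graphs.

The proof does not use the Strong Duality Theorem of Diestel and Oum, and it never prunes or shifts a tree. It finds an orientation that avoids the forbidden stars, and then makes it consistent by an exchange argument.
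\end{abstract}

\section{Introduction}

When a graph has no highly connected part of a given kind, one can often certify this by cutting it up along a tree. The model for such results is the duality between tangles and branch-width of Robertson and Seymour~\cite{GMX}. Diestel, Eberenz and Erde~\cite{DEE} found certificates of this type for $k$-blocks, for $k$-profiles, and for every class of tangles obtained by enlarging the set $\T$ of triples that ordinary tangles must avoid. With the classes of \td s defined in Section~\ref{s:apply}, their results read as follows.

\begin{theorem}\label{t:graphs}
Let $G$ be a finite graph and $k>0$ an integer.
\begin{itemize}\itemsep=0pt
\item For every $\F\supseteq\T$, either $G$ has an $\F$-tangle of $S_k$ or it has a \td\ in $\T_\F(k)$, but not both.
\item Either $G$ has a $k$-block or it has a \td\ in $\T_{\B_k}(k)$, but not both.
\item If $k>2$, then either $G$ has a $k$-profile or it has a \td\ in $\T_\P(k)$, but not both.
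\end{itemize}
\end{theorem}

All three are instances of the main result of~\cite{DEE}, which is Theorem~\ref{t:main} below. This starts from a submodular separation system and any family $\F$ of forbidden sets that includes those defining profiles. It constructs from $\F$ an explicit family $\Fbar$ of stars, and asserts that there is either a regular $\F$-tangle or a tree over~$\Fbar$. Our aim is to give a simpler proof of that theorem, with the same family~$\Fbar$.

The proof in~\cite{DEE} is a reduction to the Strong Duality Theorem of Diestel and Oum~\cite{DO}, where most of the work lies. That theorem is proved by operating on trees. Two trees are pruned until a certain leaf label occurs only once in each; then all their labels are shifted, and the resulting trees are glued together. The simpler proof by Elbracht, Kneip and Teegen~\cite{EKT} still rests on the lemmas for pruning and shifting trees. More recently, von Bergen and Diestel~\cite{BD} obtained tangle-tree duality by building a `tangle structure tree', making it irreducible, and converting it into a tree of the required kind. Their hypotheses are different, and involve an order function.

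In the proof given here, trees and shifts never meet. It has two steps. First, if there is no tree over a given family of stars, we write down an orientation that avoids them (Lemma~\ref{l:weak}). This uses only the partial order of the separations, and the orientation may be inconsistent. Second, we show that an avoiding orientation with a largest possible down-closed subset is itself down-closed (Lemma~\ref{l:repair}). This step mentions no tree, and shifts a single star.

Several ingredients are borrowed. The statement of Lemma~\ref{l:weak} is the Weak Duality Theorem of~\cite{DO}, and the propagation of forced separations with which its proof begins appears in an algorithm in~\cite{Algo}. In Lemma~\ref{l:repair}, the choice of two minimal separations and of a third between them comes from~\cite{DO}, and an extremal closed set is used in a similar way by Mazoit~\cite{Mazoit}. Lemma~\ref{l:sep} is due to Diestel, Erde and Wei{\ss}auer~\cite{DEW}, and Lemmas~\ref{l:down} and~\ref{l:same} condense the reduction in~\cite{DEE}. We prove all of these. What appears to be new is the use of a linear extension in Lemma~\ref{l:weak} and, above all, the exchange in Lemma~\ref{l:repair}. The latter takes advantage of regularity, which is part of Theorem~\ref{t:main}; we do not reprove the Strong Duality Theorem for irregular tangles.

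Section~\ref{s:background} collects the definitions, Section~\ref{s:proof} contains the proof, and in Section~\ref{s:apply} we deduce Theorem~\ref{t:graphs}.

\section{Background material}\label{s:background}

Our terminology is that of~\cite{DEE}, except that we write oriented separations without arrows. As in the Strong Duality Theorem on which~\cite{DEE} is based, the separation systems to be oriented are finite, and so are all trees.

\subsection{Separation systems}

A \emph{universe} is a lattice with an order-reversing involution $x\mapsto x^*$; thus $(x\vee y)^*=x^*\wedge y^*$. A \emph{separation system} in it is a finite subset $\vS$ closed under this involution. We call its elements \emph{separations}, and write $S$ for the set of all $\{x,x^*\}$ with $x\in\vS$. The system is \emph{submodular} if $x\vee y\in\vS$ or $x\wedge y\in\vS$ whenever $x,y\in\vS$.

A separation $x$ is \emph{small} if $x\le x^*$, \emph{degenerate} if $x=x^*$, and \emph{trivial} if $x<y$ and $x<y^*$ for some $y\in\vS$. Degenerate separations are small, and so are trivial ones, since $x<y<x^*$.

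An \emph{orientation} of $S$ is a set $O\subseteq\vS$ with exactly one element in each $\{x,x^*\}\in S$. It is \emph{consistent} if there are no $x^*,y\in O$ with $x<y\ne x^*$, and \emph{regular} if it contains every small separation in~$\vS$. A set $D\subseteq\vS$ is \emph{down-closed} if it contains every $x\in\vS$ that lies below an element of~$D$.

\begin{lemma}\label{l:down}
If $\vS$ has no degenerate element, then an orientation $O$ of $S$ is consistent and regular if and only if it is down-closed.
\end{lemma}

\begin{proof}
$O$ fails to be down-closed precisely when there are $x<y$ with $x^*,y\in O$. Such a pair with $y\ne x^*$ is a failure of consistency, and one with $y=x^*$ is a failure of regularity.
\end{proof}

\subsection{Tangles, profiles and trees}

An orientation \emph{avoids} a family $\F$ if none of its subsets lies in~$\F$. If it is also consistent, it is an \emph{$\F$-tangle}. A \emph{profile} is a $\P$-tangle, where $\P$ consists of all subsets of the universe of the form $\{x,\,y,\,x^*\wedge y^*\}$. We put $\P_S:=\P\cap2^{\vS}$.

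An \emph{$S$-tree} $(T,\alpha)$ is a tree $T$ whose directed edges $(u,t)$ carry labels $\alpha(u,t)\in\vS$ such that $\alpha(t,u)=\alpha(u,t)^*$. For a node $t$ let
\[
\alpha(t):=\{\,\alpha(u,t): ut\in E(T)\,\}.
\]
The $S$-tree is \emph{over} $\F$ if $\alpha(t)\in\F$ for all~$t$. It is \emph{irredundant} if distinct edges directed to the same node have distinct labels. (Our trees will have this property by construction. We need it only in Section~\ref{s:apply}.)

\subsection{Uncrossing and shifting}

A set $\sigma\subseteq\vS$ is a \emph{star} if $x\le y^*$ for all distinct $x,y\in\sigma$.\footnote{It is customary to ban degenerate separations from stars. If $\vS$ has a degenerate element, Theorem~\ref{t:main} holds trivially; see the start of its proof.}

An \emph{uncrossing step} in a set $\sigma\subseteq\vS$ picks distinct $x,y\in\sigma$ with $x\wedge y^*\in\vS$, and replaces $x$ by $x\wedge y^*$. A star obtained from $\sigma$ by a finite, possibly empty, sequence of such steps is an \emph{uncrossing of $\sigma$}. An \emph{uncrossing of} $\F\subseteq2^{\vS}$ is a family $\F^*$ of uncrossings of elements of $\F$ that contains at least one for every element of~$\F$. Singletons admit no uncrossing step, so those in $\F$ lie in~$\F^*$.

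Let $r\le s$ be in $\vS$, with $r$ neither trivial nor degenerate. Then $s$ \emph{emulates} $r$ if $x\vee s\in\vS$ for all $x\in\vS\setminus\{r^*\}$ with $x\ge r$. If it does, and $\sigma$ is a star with $r^*\notin\sigma$ that has an element $x\ge r$, then
\begin{equation}\label{e:shift}
\{x\vee s\}\cup\{\,y\wedge s^*: y\in\sigma\setminus\{x\}\,\}
\end{equation}
is the \emph{shift} of $\sigma$ from $r$ to~$s$. As $y^*\ge x\ge r$ for all these~$y$, it is again a star in~$\vS$. A family $\H$ of stars is \emph{closed under shifting} if it contains all shifts of its elements from separations $r$ with $\{r^*\}\notin\H$. The system $\vS$ is \emph{separable} if for all nontrivial and nondegenerate $r,q\in\vS$ with $r\le q^*$ there is an $s\in\vS$ such that $s$ emulates $r$ and $s^*$ emulates~$q$.

Given $\F$ and an uncrossing $\F^*$ of it, the family $\Fbar$ of~\cite{DEE} consists of
\begin{itemize}\itemsep=0pt
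\item the stars in $\F^*$, and all stars obtained from them by repeated shifts from separations $r$ with $\{r^*\}\notin\F$;
\item the singletons $\{x\}\subseteq\vS$ for which $x^*$ is small.
\end{itemize}
This family is closed under shifting. Indeed, $\{r^*\}\notin\Fbar$ implies $\{r^*\}\notin\F$, and if $x^*$ is small then so is $(x\vee s)^*\le x^*$.

\section{The duality theorem for abstract profiles}\label{s:proof}

Let $\vS$ be a separation system in some universe. Our first task is to avoid a given family of stars, without regard to consistency. Some choices are forced, and we make all the others by a linear order.

\begin{lemma}\label{l:weak}
Let $\H$ be a family of stars in~$\vS$. If there is no irredundant $S$-tree over~$\H$, then some orientation of $S$ avoids~$\H$.
\end{lemma}

\begin{proof}
Let $L$ be the set of all $x\in\vS$ for which some irredundant $S$-tree has a leaf $\ell$ with $\alpha(\ell)=\{x\}$, and $\alpha(u)\in\H$ for all nodes $u\ne\ell$.

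Given $\sigma\in\H$, take disjoint such trees, one for each element of $\sigma\cap L$, and identify their leaves $\ell$ into one node~$t$. (If $\sigma\cap L=\emptyset$, take just a node~$t$.) Then $\alpha(t)=\sigma\cap L$. This irredundant $S$-tree is not over~$\H$, so $\sigma\not\subseteq L$. If $\sigma\setminus L=\{x\}$, then attaching to $t$ a new leaf $\ell$ with $\alpha(\ell,t)=x$ shows that $x^*\in L$.

Extend $\le$ to a linear order $\preceq$ on~$\vS$. The set
\[
L\cup\{\,x\in\vS: x^*\notin L\text{ and }x^*\preceq x\,\}
\]
meets every $\{x,x^*\}\in S$, so it includes an orientation~$O$. Suppose that some $\sigma\in\H$ is a subset of~$O$. No element of $O\setminus L$ has its inverse in~$L$, so by the previous paragraph $\sigma\setminus L$ has two distinct elements $x,y$. Since $\sigma$ is a star, we obtain $x\preceq y^*\preceq y\preceq x^*\preceq x$, a contradiction.
\end{proof}

Next we make this orientation consistent. The idea is to adopt a separation $x$ whenever its shifted version $x\vee s$ has been chosen already. Any forbidden star created in this way would shift to one that was there before.

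\begin{lemma}\label{l:repair}
Let $\vS$ be separable. Let $\H$ be a family of stars in $\vS$ that is closed under shifting and contains $\{x^*\}$ for every small $x\in\vS$. If some orientation of $S$ avoids~$\H$, then so does some down-closed orientation.
\end{lemma}

\begin{proof}
Among all pairs of an orientation $O$ avoiding $\H$ and a down-closed set $D\subseteq O$, choose one with $|D|$ maximum. As $O$ contains no inverse of a small separation, it is regular and $\vS$ has no degenerate element. We show that $D=O$.

Suppose that $z\in O\setminus D$. Then neither $z$ nor $z^*$ lies in~$D$, so $\vS\setminus D$ has minimal elements $r\le z$ and $q\le z^*$. Both $D\cup\{r\}$ and $D\cup\{q\}$ are down-closed, so $r,q\notin O$ by the maximality of~$|D|$. Hence $r$ and $q$ are not small, and $\{r^*\},\{q^*\}\notin\H$. Since $r\le q^*$, there is an $s\in\vS$ such that $s$ emulates $r$ and $s^*$ emulates~$q$. By the symmetry between $(r,s)$ and $(q,s^*)$ we may assume that $s\in O$.

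No $x$ satisfies both $x\ge r$ and $x^*\ge r$, since then $r\le x\le r^*$. In particular $r^*\not\ge r$, so $x\vee s\in\vS$ for every $x\ge r$ in~$\vS$. Put
\[
X:=\{\,x\in\vS: x\ge r\text{ and }x\vee s\in O\,\},\qquad
O':=X\cup\{\,y\in O: y^*\notin X\,\}.
\]
As $X$ contains no separation together with its inverse, $O'$ is an orientation of~$S$. We claim that $O'$ includes $D\cup\{r\}$ and avoids~$\H$, contrary to our choice of $O$ and~$D$.

We have $r\in X$, because $r\vee s=s\in O$. Let $y\in D$. If $y^*\in X$, then $y^*\vee s\in O$; but its inverse $y\wedge s^*\le y$ lies in $D\subseteq O$ too, which is impossible. So $y\in O'$.

Now suppose that some $\sigma\in\H$ is a subset of~$O'$. Then $r^*\notin\sigma$, as $r\in O'$. Since $\sigma\not\subseteq O$, there is an $x\in\sigma\cap X$; thus $x\ge r$ and $x\vee s\in O$. Every other $y\in\sigma$ satisfies $y^*\ge x\ge r$, while $y^*\notin X$ because $y\in O'$. Hence $y^*\vee s\in\vS\setminus O$, that is, $y\wedge s^*\in O$. So the shift~\eqref{e:shift} of $\sigma$ from $r$ to~$s$, which lies in~$\H$, is a subset of~$O$. This contradiction proves the claim.
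\end{proof}

In~\cite{DEE}, separability is a hypothesis of the theorem, and a footnote announces that it can be dropped. The next lemma \cite[Lemma~13]{DEW} serves only to drop it. It is not needed for the theorem as originally stated.

\begin{lemma}\label{l:sep}
If $\vS$ is submodular, it is separable.
\end{lemma}

\begin{proof}
Given $r\le q^*$, choose $s\in\vS$ maximal such that $r\le s\le q^*$ and $x\vee s\in\vS$ for all $x\ge r$ in~$\vS$; note that $r$ is a candidate. It suffices to show that $y\wedge s\in\vS$ for all $y\le q^*$ in~$\vS$. Let $y$ be a minimal counterexample.

Consider any $x\ge r$ in~$\vS$, and put $z:=x\vee s\in\vS$. If $z\wedge y\notin\vS$, then $z\vee y\in\vS$ by submodularity. Otherwise $z\wedge y$ is a counterexample too, as $(z\wedge y)\wedge s=y\wedge s$; then $y\le z$ by minimality, and again $z\vee y\in\vS$. Thus $x\vee(s\vee y)\in\vS$ for all these~$x$, and $x=r$ gives $s\vee y\in\vS$. The maximality of $s$ now yields $y\le s$. But then $y\wedge s=y\in\vS$, a contradiction.
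\end{proof}

It remains to compare $\F$ with~$\Fbar$. This is where profiles come in.

\begin{lemma}\label{l:same}
Assume that $\vS$ has no degenerate element, let $\P_S\subseteq\F\subseteq2^{\vS}$, and let $\F^*$ be an uncrossing of~$\F$. Then a down-closed orientation $O$ of $S$ avoids $\F$ if and only if it avoids~$\Fbar$.
\end{lemma}

\begin{proof}
If $O$ includes some $\sigma\in\F$ then, being down-closed, it includes every uncrossing of~$\sigma$. One of these lies in~$\Fbar$.

Conversely, let $O$ avoid~$\F$. Then for all $a,b\in\vS$,
\begin{equation}\label{e:profile}
b\in O\ \text{ and }\ a\wedge b^*\in O\quad\Longrightarrow\quad a\in O,
\end{equation}
as otherwise $O$ would include $\{a^*,\,b,\,a\wedge b^*\}\in\P_S$. So if $O$ includes the result of an uncrossing step in a set~$\sigma$, it includes~$\sigma$. Likewise, if $O$ includes the shift~\eqref{e:shift} of a star~$\sigma$, then it contains $x$ and~$s$, which lie below $x\vee s$, and hence all of $\sigma$ by~\eqref{e:profile}. Therefore $O$ includes no star obtained from an element of $\F$ by uncrossing and shifting. By Lemma~\ref{l:down} it includes no $\{x\}$ with $x^*$ small either.
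\end{proof}

We can now prove the theorem of Diestel, Eberenz and Erde.

\begin{theorem}\label{t:main}
Let $\vS$ be a submodular separation system, let $\P_S\subseteq\F\subseteq2^{\vS}$, and let $\F^*$ be any uncrossing of~$\F$. The following statements are equivalent:
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $S$ has no regular $\F$-tangle;
\item[\rm(ii)] $S$ has no $\Fbar$-tangle;
\item[\rm(iii)] there is an $S$-tree over~$\Fbar$.
\end{itemize}
The $S$-tree in {\rm(iii)} can be chosen irredundant.
\end{theorem}

\begin{proof}
If $d\in\vS$ is degenerate, then $\{d\}$ lies in $\P_S$, and hence in both $\F$ and~$\Fbar$. Every orientation contains~$d$, and a single edge labelled $d$ is an irredundant $S$-tree over~$\Fbar$. So all three statements hold. Assume now that $\vS$ has no degenerate element.

Every $\Fbar$-tangle is regular, so (i) and (ii) are equivalent by Lemmas~\ref{l:down} and~\ref{l:same}.

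Given an $S$-tree $(T,\alpha)$ over $\Fbar$ and an orientation $O$ of~$S$, direct every edge of $T$ so that its label lies in~$O$. Some node $t$ is a sink, and then $O$ includes $\alpha(t)\in\Fbar$. Thus (iii) implies~(ii).

If there is no irredundant $S$-tree over~$\Fbar$, then by Lemma~\ref{l:weak} some orientation of $S$ avoids~$\Fbar$. By Lemmas~\ref{l:repair} and~\ref{l:sep} we can choose it down-closed. It is then an $\Fbar$-tangle by Lemma~\ref{l:down}, so (ii) fails.
\end{proof}

\section{Special tangles, blocks and profiles in graphs}\label{s:apply}

For completeness we deduce Theorem~\ref{t:graphs}, along the lines of~\cite{DEE}. The separations of a finite graph $G=(V,E)$ are the pairs $(A,B)$ of vertex sets with $G[A]\cup G[B]=G$. They form a universe in which $(A,B)^*=(B,A)$ and $(A,B)\vee(C,D)=(A\cup C,B\cap D)$. Its small elements are the pairs $(A,V)$, and only $(V,V)$ is degenerate. The \emph{order} $|A\cap B|$ is a submodular function, so the system $\vS_k$ of all separations of order less than $k$ is submodular.

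An $S_k$-tree $(T,\alpha)$ assigns to each node $t$ the set
\[
V_t:=\bigcap\,\{\,B:(A,B)\in\alpha(t)\,\},
\]
where the empty intersection is~$V$. If it is irredundant and over stars, these sets form a \td. Indeed, given a vertex or edge of~$G$, direct each edge of $T$ so that $G[B]$ contains it, where $(A,B)$ is the label; it then lies in $G[V_t]$ for any sink~$t$. Moreover, for every path $uvw$ in $T$ the labels $\alpha(u,v)$ and $\alpha(w,v)$ are distinct elements of a star, so $\alpha(u,v)\le\alpha(v,w)$. If $t$ lies between $t_1$ and~$t_2$, then every edge directed to $t$ starts a path ending in $t_1$ or~$t_2$. Its label $(A,B)$ therefore satisfies $B\supseteq V_{t_1}\cap V_{t_2}$, and so $V_t\supseteq V_{t_1}\cap V_{t_2}$.

Given a family~$\F$, put $\F_k:=\F\cap2^{\vS_k}$ and fix any uncrossing $\F_k^*$ of it. (One exists: by submodularity we can uncross the pairs in a set one after another, and $x\le y^*$ stays true when $x$ or $y$ decreases.) Let $\T_\F(k)$ be the class of \td s that arise as above from $S_k$-trees over~$\overline{\F_k^*}$. If $\P_{S_k}\subseteq\F$, then Theorem~\ref{t:main} says that $G$ has a \td\ in $\T_\F(k)$ if and only if $S_k$ has no regular $\F$-tangle.

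Finally, let $\T$ consist of the sets of one to three separations $(A_i,B_i)$ with $\bigcup_iG[A_i]=G$, and $\B_k$ of all sets of separations $(A_i,B_i)$ with $|\bigcap_iB_i|<k$. A \emph{$k$-block} is a maximal set of at least $k$ vertices no two of which can be separated by deleting fewer than $k$ other vertices.

\begin{proof}[Proof of Theorem~\ref{t:graphs}]
Consider a triple $\{(A,B),(C,D),(B\cap D,A\cup C)\}\in\P_{S_k}$. It lies in~$\T$, since every vertex or edge outside $G[A]\cup G[C]$ lies in $G[B\cap D]$. It lies in~$\B_k$, since $|B\cap D\cap(A\cup C)|$ is the order of its third element. So in each of the three cases we only have to identify the regular tangles.

If $\F\supseteq\T$, then every $\F$-tangle is regular, because $\{(V,A)\}\in\T$ for all~$A$.

A $k$-block $b$ defines the down-closed orientation $\{(A,B)\in\vS_k:b\subseteq B\}$, which is a regular $\B_k$-tangle. Conversely, if an orientation $O$ of $S_k$ avoids~$\B_k$, then $\bigcap\{B:(A,B)\in O\}$ has at least $k$ vertices and lies on one side of every separation in~$\vS_k$. It therefore extends to a $k$-block.

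Now let $k>2$, and let $O$ be a \emph{$k$-profile}, that is, a profile of~$S_k$. Then $|V|\ge k$, since $\{(V,V)\}\in\P$. We show by induction on $|A|<k$ that $(A,V)\in O$, so that $O$ is regular. If $|A|\le1$, choose a 2-set $A'\supseteq A$. One of $(A',V)$ and $(V,A')$ lies in~$O$, and both lie above $(A,V)$, so consistency excludes $(V,A)$ from~$O$. If $|A|\ge2$, write $A$ as the union of two proper subsets $A_1,A_2$. Then $(V,A)$ is excluded by the triple $\{(A_1,V),(A_2,V),(V,A)\}\in\P$.
\end{proof}

\end{document}
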